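\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ga}{\gamma}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Semitoric families: classification and a Delzant-type construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Le Floch and Palmer proved that Hirzebruch surfaces carry semitoric transition families with certain prescribed polygons, and later found obstructions to the existence of such families in general. We give a necessary and sufficient condition for an arbitrary semitoric system to belong to a semitoric transition family. It follows from a classification: we determine when two semitoric systems with the same $\Sp^1$-action are joined by a semitoric family, and how many Hamiltonian-Hopf bifurcations are needed. We then extend the Delzant construction to all compact marked semitoric polygons. The manifold is a symplectic quotient of an explicit complete intersection in $\C^d$, and both Hamiltonians are affine functions of the $|z_e|^2$. Whenever a transition family can exist, one is obtained by varying a single angle in the equations.
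\end{abstract}

\section{Introduction}

\subsection{Motivation}

A four-dimensional integrable system $(M,\om,(J,H))$ is \emph{semitoric} if $J$ is the proper momentum map of an effective $\Sp^1$-action and all singular points are non-degenerate without hyperbolic component. These systems were introduced in \cite{VN}, after \cite{Sym}, and are classified by five invariants \cite{PVN1,PVN2,PPT}. Delzant \cite{Del} recovers a toric system from its polygon by a formula, whereas the reconstruction of a semitoric system proceeds by gluing.

Le Floch and Palmer \cite{LFP1} asked for a simple construction of some semitoric system with a given marked polygon. To this end they introduced semitoric transition families, in which a fixed point crosses the momentum image from one side to the other. Their main existence theorem \cite[Theorem 1.8]{LFP1} provides such families on Hirzebruch surfaces, and they expressed the hope that nearly every semitoric system belongs to one. In \cite{LFP2} they found obstructions, coming from $\Z_k$-spheres and elliptic-elliptic points, and introduced the weaker half-semitoric transition families. They also gave explicit systems for the strictly minimal polygons, by a method which, as they point out, is not an algorithm applying to every polygon. Other explicit systems appear in \cite{SZ,HP1,CDEW,DMH}, and Mura \cite{Mura} recently wrote down one with $2n$ focus-focus points for every $n$.

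Here we decide exactly which semitoric systems belong to transition families, and we give one formula which covers all compact marked polygons.

\subsection{Semitoric families and sign functions}

Throughout, $(M,\om)$ is a connected symplectic four-manifold and $J$ is a proper function generating an effective $\Sp^1$-action. A smooth invariant function $H$ is called \emph{semitoric} if $(J,H)$ is a semitoric system. We do not assume that $M$ is compact, and a level of $J$ may contain several focus-focus points.

\begin{dfn}[\cite{LFP1,LFP2}]
Let $(H_t)_{0\le t\le 1}$ be a smooth family such that each $(J,H_t)$ is integrable. It is a \emph{semitoric family} if $H_t$ is semitoric except for finitely many $t$, called \emph{degenerate times}. It is a \emph{semitoric transition family} with \emph{transition point} $p$ if there are $0<t^-<t^+<1$ such that
\begin{enumerate}
\item $H_t$ is semitoric for $t\ne t^\pm$;
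\item $p$ is focus-focus for $t^-<t<t^+$ and elliptic-elliptic for $t\notin[t^-,t^+]$, and no other point is degenerate at $t^\pm$;
\item on $J^{-1}(J(p))$, the point $p$ is a maximum of one of $H_0,H_1$ and a minimum of the other.
\end{enumerate}
It is a \emph{half-semitoric transition family} if item 2 holds and item 1 holds for $t<t^+$.
\end{dfn}

A level of $J$ is \emph{interior} if it is not a global extremum. We call a point \emph{exceptional} if it lies in an interior level and has non-trivial stabilizer, and we write $\Omega$ for the set of these points. A \emph{node} is a fixed point with weights $1,-1$. Nodes are isolated in $\Omega$, and every focus-focus point is a node. If $H$ is semitoric and $q\in\Omega$, then $q$ is singular, and we set
\[
\sigma_H(q)=\begin{cases}
+1&\text{if $q$ is a local maximum of $H$ on its $J$-level,}\\
-1&\text{if $q$ is a local minimum of $H$ on its $J$-level,}\\
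0&\text{if $q$ is focus-focus.}
\end{cases}
\]

\begin{dfn}
A \emph{sign function} is an invariant, locally constant function $\sigma\colon\Omega\to\{-1,0,1\}$ which vanishes only at nodes, and which takes each of the values $+1$ and $-1$ on at most one orbit in each level.
\end{dfn}

We will see that $\sigma_H$ is a sign function. When $M$ is compact, a sign function is a finite labeling of the Karshon graph \cite{Kar}.

\subsection{Main results}

\begin{thm}\label{thm:transition}
Let $(M,\om,(J,H))$ be a semitoric system and let $p$ be a node. Let $e(p)\in\{0,1,2\}$ be the number of exceptional orbits in $J^{-1}(J(p))\setminus\{p\}$ which are not focus-focus points.
\begin{enumerate}
\item The system belongs to a semitoric transition family with transition point $p$ if and only if $e(p)=0$.
\item It belongs to a half-semitoric transition family with transition point $p$ if and only if $e(p)\le1$.
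\end{enumerate}
\end{thm}

The family contains the given function $H$ itself, so all five invariants can be prescribed. Obstructions of this kind are due to Le Floch and Palmer, see \cite[Lemma 3.13]{LFP1} and \cite[Section 5]{LFP2}; what is new is that there are no others. We deduce Theorem \ref{thm:transition} from the following classification.

\begin{thm}\label{thm:class}
Suppose that $(M,\om,J)$ admits a semitoric function. Then every sign function is $\sigma_H$ for some semitoric $H$. Moreover, for any semitoric $H$ and $H'$:
\begin{enumerate}
\item $H$ and $H'$ are joined by a semitoric family without degenerate times if and only if $\sigma_H=\sigma_{H'}$.
\item $H$ and $H'$ are joined by a semitoric family if and only if $\sigma_H=\sigma_{H'}$ away from the nodes.
\item In that case the family can be chosen with a single degenerate point at each degenerate time, and the least number of degenerate times of such a family is
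\[ \sum_{p\ \mathrm{node}}|\sigma_H(p)-\sigma_{H'}(p)|. \]
\end{enumerate}
\end{thm}

Our last result answers the question of \cite{LFP1}. To a compact marked semitoric polygon $\Delta$ with $s\ge 1$ marked points we attach, in Section \ref{sec:construction}, a subgroup $K$ of the standard torus acting on $\C^E$, a level $Z$ of its momentum map, monomials $T_-,T_+,T_1,\dots,T_s$, affine functions $J,H$ of the $|z_e|^2$, and a constant $\eps_0>0$. All of them are given by formulas. For $\eps_k>0$ and $\ph_k\in(0,\pi/2)$, let
\begin{equation}\label{eq:model}
M=\Big\{z\in Z\ \Big|\ T_k=\eps_k\big(\cos\ph_k\,T_--e^{2\pi ik/s}\sin\ph_k\,T_+\big),\ 1\le k\le s\Big\}\Big/K .
\end{equation}

\begin{thm}\label{thm:explicit}
Let $\Delta$ be any compact marked semitoric polygon with $s\geq 1$, simple or not.
\begin{enumerate}
\item If $\max_k\eps_k\le\eps_0\min_k\sin 2\ph_k$, then $M$ is a closed K\"ahler surface and $(J,H)$ is a semitoric system on it, with the same unmarked polygon as $\Delta$.
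\item If the $\eps_k$ are small enough, there are angles $\ph_k$ for which its marked polygon is $\Delta$.
\item Suppose that the $k$-th focus-focus point $p_k$ satisfies $e(p_k)=0$, and take $\eps_k=\eps$ and $\eps_l=\eps^2$ for $l\ne k$, with $\eps$ small enough. Then varying $\ph_k$ alone yields a semitoric transition family with transition point $p_k$ which contains the system of item 2.
\end{enumerate}
\end{thm}

For $s=0$ the formulas reduce to Delzant's. The angles in item 2 come from a topological argument, but they tend to explicit values as the $\eps_k$ go to zero. In item 3 the surfaces \eqref{eq:model} are identified with one another by symplectic parallel transport. The formula does not prescribe the Taylor series and twisting index invariants; these are reached by a further deformation, which is not explicit (Corollary \ref{cor:iso}).

\begin{rmk}
Changing the sign of a node is the nodal trade of Symington \cite{Sym}. Local models for it with a fixed $J$ are studied in \cite{LFP2}, and a related local modification is used in \cite{DP}. The existence statement in Theorem \ref{thm:class} is close to Karshon's criterion for toric extensions \cite{Kar}, and to the criterion for semitoric extensions announced by Hohloch, Sabatini, Sepe and Symington (see the introduction of \cite{HP2}). Paths of semitoric systems along which $\om$ and $J$ may vary are studied in \cite{KPP}. Trinomial equations like those in \eqref{eq:model} are classical in the description of Cox rings of $\C^*$-surfaces \cite{HS}, and the local model $uv=w-w_0$ for a focus-focus point is familiar from \cite{Gro,Aur}.
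\end{rmk}

\subsection{Structure of the paper}

Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:level} we study semitoric functions along one level of $J$, and in Section \ref{sec:families} we patch the levels together to prove Theorems \ref{thm:transition} and \ref{thm:class}. Theorem \ref{thm:explicit} is proved in Section \ref{sec:explicit}, and Section \ref{sec:hirz} specializes it to Hirzebruch surfaces.

\section{Preliminaries}\label{sec:prelim}

\subsection{Singular points}

Let $H$ be invariant. We call a point \emph{good} for $H$ if it is regular for $(J,H)$, or non-degenerate without hyperbolic component. Thus $H$ is semitoric if and only if all points are good, and $\sigma_H$ is defined at every good point of $\Omega$.

Near a fixed point we use equivariant Darboux coordinates, in which $J-J(0)=J_2=\frac12(m|z_1|^2+n|z_2|^2)$. We write $\rho=|z_1|^2+|z_2|^2$, and $H_2$ for the quadratic part of $H$. At a node we take $(m,n)=(1,-1)$ and put $w=z_1z_2$. The next lemma is standard, compare \cite[Lemma 2.6]{LFP1} and \cite{LFP2}.

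\begin{lm}\label{lm:good}
\begin{enumerate}
\item Let $q$ be a non-fixed point and let $D$ be a disc in its level, transverse to its orbit. Then $q$ is good if and only if it is a regular point or a non-degenerate local extremum of $H_{|D}$. The same holds if $q$ lies in a fixed surface $D$.
\item An isolated fixed point which is not a node is good if and only if $H_2\notin\R J_2$. It is then elliptic-elliptic.
\item At a node, $H_2=a|z_1|^2+b|z_2|^2+\Re(cw)$. The node is elliptic-elliptic if $|a+b|>|c|$, focus-focus if $|a+b|<|c|$, and degenerate otherwise.
\end{enumerate}
\end{lm}

\begin{proof}
For a non-fixed point, item 1 restates the definition. On a fixed surface $\{z_1=0\}$ the rank one points are elliptic, and at a rank zero point $H_2=a|z_1|^2+Q(z_2)$; this gives the rest of item 1. In item 2, invariance makes $H_2$ diagonal, after a unitary change of coordinates if $m=n$. In item 3, after subtracting a multiple of $J_2$ we have $a=b$. The Hamiltonian vector field of $H_2$ is then complex linear in $(z_1,\bar z_2)$, with eigenvalues $\pm\sqrt{|c|^2-(a+b)^2}$, while that of $J_2$ is multiplication by $\pm i$.
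\end{proof}

On the cone $\{J_2=0\}$ at a node, $H_2=(a+b)|w|+\Re(cw)$. At any other interior fixed point, the restriction of $H_2$ to this cone is a multiple of $\rho$, which is zero exactly when $H_2\in\R J_2$. We obtain the following criterion.

\begin{cor}\label{cor:level}
If a level of $J$ is not a single point, then goodness and signs along it depend only on the restriction of $H$ to it. For an exceptional orbit $O$, let $l_-\le l_+$ be the lower and upper limits at $O$, along the level, of $(H-H(O))/\operatorname{dist}(\cdot,O)^2$. Then $O$ is good with sign $-1$ if and only if $l_->0$, and good with sign $+1$ if and only if $l_+<0$. A node is focus-focus if and only if $l_-<0<l_+$.
\end{cor}

\begin{lm}\label{lm:open}
The set of pairs $(H,q)$ with $q$ good for $H$ is open, for the local $C^2$ topology on invariant functions. The sign $\sigma_H(q)$ is locally constant on the set of such pairs with $q\in\Omega$.
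\end{lm}

\begin{proof}
Near a non-fixed point this follows from Lemma \ref{lm:good}. The same is true near a fixed surface $\{z_1=0\}$, using the discs on which $z_1$ is a non-negative constant.

Let $q$ be an isolated fixed point which is good for $H$. It stays good, with the same sign, for nearby functions. Every $z\neq0$ is good for $H_2$. This is clear if $H_2$ is diagonal, and then the exceptional points of the axes have the sign of $q$ if $q$ is interior. At a node, $w$ is a coordinate on the reduced space $\{J_2=d\}/\Sp^1$, in which $H_2$ is $(a+b)\sqrt{d^2+|w|^2}+\Re(cw)$ plus a constant. Away from the node, this function has no critical point if $|a+b|<|c|$, and only non-degenerate extrema if $|a+b|>|c|$.

Now if $H'$ is close to $H$ and $\lambda$ is small, then $\lambda^{-2}(H'(\lambda z)-H'(0))$ is $C^2$-close to $H_2$ near the unit sphere. Dilations commute with the action and permute the levels of $J_2$, so the non-fixed case concludes the proof.
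\end{proof}

\subsection{Marked semitoric polygons}\label{sec:polygons}

We refer to \cite[Section 2.4]{LFP1} for marked semitoric polygons, and to \cite{VN,PPT,LFP2} for the non-simple case. A compact one is encoded as follows. Let $I=[x_0,x_1]$ be its projection to the first axis. Let $j_1,\dots,j_s$ be the abscissae of the marked points, repetitions allowed, and $h_1,\dots,h_s$ their heights above the bottom boundary. Choose a representative with all cuts upwards, and let $g_-$ be the function whose graph is its bottom boundary. Reverse all the cuts, and let $-g_+$ be the function whose graph is the new top boundary. Put
\[ g_k(x)=\max(0,x-j_k),\qquad L=-g_--g_+-\sum_{k=1}^s g_k. \]
The functions $g_\pm$ are convex and piecewise affine, with rational slopes. The number $L(x)$ is the length of the vertical slice over $x$; it is positive in the interior of $I$, and $0<h_k<L(j_k)$. The Delzant conditions read:
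\begin{itemize}
\item[(D1)] at a break point of $g_\pm$ the slope jumps by $1/(nn')$, where $n,n'$ are the denominators of the two slopes;
\item[(D2)] at an end of $I$, let $n_\pm$ be the denominators of the slopes of $g_\pm$. Either $L>0$ there and $n_-=n_+=1$ (a \emph{vertical wall}), or $L=0$ and $|L'|=1/(n_-n_+)$.
\end{itemize}
Another choice of representative adds to $g_-$, and subtracts from $g_+$, an affine function with integer slope. The unmarked polygon is obtained by forgetting the $h_k$.

For the polygon of a compact semitoric system, these data have the following meaning \cite{VN,HSS}. The $j_k$ are the $J$-values of the focus-focus points $p_k$. The reduced space at level $x$ has area $2\pi L(x)$, and $2\pi h_k$ is the area of $\{H<H(p_k)\}$ in the reduced space at level $j_k$. The break points of $g_\pm$ are the $J$-values of the interior fixed points of sign $\pm1$. At any other interior $x$, the denominator of $g_-'(x)$ (respectively $g_+'(x)$) is the order of the stabilizer of the orbit where $H$ is minimal (respectively maximal) on $J^{-1}(x)$.

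\begin{lm}\label{lm:determined}
The unmarked polygon is determined by $L$, the $j_k$, and the break points and denominators of $g_-$.
\end{lm}

\begin{proof}
By (D1) these data determine $g_-$ up to an affine function, so it suffices to find its first slope $m_-/n_-$ modulo $\Z$. At a vertical wall this slope is an integer. Otherwise $L'$ determines $n_+$, and (D2) gives $m_-n_++m_+n_-=-1$, which determines $m_-$ modulo $n_-$.
\end{proof}

\section{Semitoric functions along one level}\label{sec:level}

In this section and the next, we assume that $(M,\om,J)$ admits a semitoric function. Then each $J^{-1}(j)/\Sp^1$ is a point or a topological sphere \cite[Lemma 2.14]{LFP1}.

Fix a sign function $\sigma$. For $j\in J(M)$, let $\G_j$ be the set of invariant functions $H$ for which every point of $J^{-1}(j)$ is good, and $\sigma_H=\sigma$ near this level. By Lemma \ref{lm:open} it is an open subset of a vector space, so continuous families in $\G_j$ can be smoothed. Since $J$ is proper, a compact family in $\G_j$ is good, with signs $\sigma$, over a fixed neighborhood of $j$.

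\begin{prop}\label{prop:level}
The set $\G_j$ is non-empty and path-connected, and it is simply connected if $j$ is a regular value of $J$. It contains a function equal to a constant minus $\sigma(p)\rho$ near each node $p\in J^{-1}(j)$ with $\sigma(p)\neq0$.
\end{prop}

\begin{proof}
Suppose first that the level is a point, with weights $m,n$. Membership in $\G_j$ then depends only on $H_2$. If $m=n$, no nearby point is exceptional, and $H_2$ ranges over the complement of a line in the four-dimensional space of Hermitian forms, which is connected. Otherwise $H_2=a|z_1|^2+b|z_2|^2$ with $a/m\ne b/n$. One axis consists of the maxima of the nearby levels and the other of the minima, according to the sign of $a/m-b/n$. At least one axis is exceptional, and if both are, then $\sigma$ takes opposite values on them. So $\sigma$ selects a half-plane, and we are done.

Now let $X=J^{-1}(j)/\Sp^1$ be a sphere. Let $X^\circ$ be the smooth surface obtained by removing the exceptional orbits. Let $X'\supset X^\circ$ be obtained by putting back the nodes with $\sigma=0$, with $w$ as a chart at each of them. A compactly supported smooth function on $X'$ extends to an invariant function on $M$: near a node use the same function of $z_1z_2$, and then use a partition of unity. This extension can be chosen to depend linearly on the function. If the differential at a node is non-zero, then the node is focus-focus by Lemma \ref{lm:good}. By Corollary \ref{cor:level}, two elements of $\G_j$ which agree on $X$ are joined by a segment in $\G_j$. We may therefore work on $X$.

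Let $(H_\tau)_{\tau\in S}$ be a smooth family in $\G_j$, where $S=\Sp^0$, or $S=\Sp^1$ and $j$ is regular. We deform it to a constant family.

\medskip\noindent\textbf{Step 1: focus-focus points.}
Near such a point $p$, write $H_\tau=H_\tau(p)+\Re(cw)+f$ on $X$. Then $f=(a+b)|w|+O(|z|^4)$, so that
\[ |f|\le(|a+b|+o(1))|w|,\qquad |\nabla_wf|\le|a+b|+o(1),\qquad |a+b|<|c|. \]
Choose a cutoff function $0\le\chi\le1$ of $|w|=\rho/2$, equal to $1$ near $0$, with small support and with $|w|\,|\chi'|$ uniformly small. For $0\le u\le1$ the gradient of $(1-u\chi)f$ has norm less than $|c|$. Hence $H_\tau-u\chi f$ has no critical point in the punctured neighborhood, and $p$ stays focus-focus. We may thus assume that $H_\tau$ is smooth on $X'$ and regular at the nodes of $X'$.

\medskip\noindent\textbf{Step 2: there are two extrema.}
The function $H_\tau$ has finitely many local extrema on $X$, and it is a submersion on their complement, which is connected. For a gradient flow, the basins of the local minima are disjoint open sets which cover this complement. So there is exactly one local minimum $q_-(\tau)$, and likewise exactly one local maximum $q_+(\tau)$.

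\medskip\noindent\textbf{Step 3: fixing the extrema.}
If the level has an orbit with $\sigma=\pm1$, then $q_\pm(\tau)$ is this orbit. The remaining extrema form a point of a configuration space of $X^\circ$, which is connected. If $j$ is regular, all exceptional orbits have non-zero sign. The configuration space is then that of two ordered points in a sphere, or of one point in a plane, or a point, and in each case it is simply connected. So the family of configurations contracts. By the isotopy extension theorem with parameters, the contraction is induced by compactly supported isotopies of $X^\circ$. Composing $H_\tau$ with their inverses, we make $q_\pm$ independent of $\tau$. After an increasing affine change of $H_\tau$, we also have $H_\tau(q_\pm)=\pm1$.

\medskip\noindent\textbf{Step 4: a normal form at the extrema.}
Near $q_-$, let $z$ denote the linear coordinates on $\C^2$ if $q_-$ is an isolated fixed point, and a linearizing coordinate on the disc $D$ of Lemma \ref{lm:good} otherwise. Let $\rho=|z|^2$, and let $Y$ be the radial vector field, which is tangent to the level. For some $\epsilon>0$ and all $\tau$, we have $H_\tau\ge-1+\epsilon\rho$ and $YH_\tau>0$ on a fixed punctured neighborhood of $q_-$ in the level. Let $\chi(\rho)$ be a non-increasing cutoff function supported in this neighborhood and equal to $1$ near $0$, and put
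\[ H_{\tau,u}=H_\tau+u\chi\,(-1+\epsilon\rho-H_\tau),\qquad 0\le u\le 1. \]
Then, for $z\neq 0$,
\[ YH_{\tau,u}=(1-u\chi)YH_\tau+2u\chi\epsilon\rho+u(Y\chi)(-1+\epsilon\rho-H_\tau)>0, \]
and $q_-$ stays good by Corollary \ref{cor:level}. We do the same at $q_+$. All the $H_\tau$ now agree near $q_\pm$.

\medskip\noindent\textbf{Step 5: the annulus.}
Each $H_\tau$ is a proper submersion of $X\setminus\{q_-,q_+\}\subset X'$ onto $(-1,1)$. Identify this annulus with $\Sp^1\times(-1,1)$, with coordinates $(\vartheta,y)$, so that one of the $H_\tau$ is $y$. They all equal $y$ near both ends. Following the gradient lines of $H_\tau$ for the product metric, we get diffeomorphisms $\Phi_\tau$ with $H_\tau\circ\Phi_\tau=y$. They are the identity near $y=-1$, and have the form $(f_\tau(\vartheta),y)$ near $y=1$.

Lift $\Phi_\tau$ to $\R\times(-1,1)$ so that it is the identity near $y=-1$. This selects a lift $\tilde f_\tau$ of $f_\tau$. Precompose $\Phi_\tau$ with
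\[ (\vartheta,y)\mapsto\big((1-\chi(y))\vartheta+\chi(y)\tilde f_\tau^{-1}(\vartheta),\,y\big), \]
where $\chi$ increases from $0$ near $-1$ to $1$ near $1$. We still have $H_\tau\circ\Phi_\tau=y$, and now the lift of $\Phi_\tau$ is the identity near both ends. The diffeomorphisms with this property form the identity component of the group of compactly supported diffeomorphisms of the annulus, and this component is weakly contractible \cite{Sma,ES}. Contracting $(\Phi_\tau)$ contracts the family $H_\tau=y\circ\Phi_\tau^{-1}$.

\medskip\noindent\textbf{Existence.}
Let $q_\pm$ be the orbit with $\sigma=\pm1$ if there is one, and otherwise a point of $X^\circ$, with $q_-\ne q_+$. Take the function $\pm(1-\rho)$ near $q_\pm$. The complement of two small discs around $q_\pm$ is a compact annulus in $X'$, so this function extends to $X$ with no other critical point. An invariant extension to $M$ which keeps the formulas near $q_\pm$ lies in $\G_j$.
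\end{proof}

\begin{rmk}\label{rmk:extrema}
Steps 1 and 2 apply to any semitoric $H$. Hence its local extrema on a level are global, and each is attained on one orbit. Together with Lemma \ref{lm:open}, this shows that $\sigma_H$ is a sign function.
\end{rmk}

\section{Semitoric families}\label{sec:families}

\subsection{Families without degenerate times}

\begin{prop}\label{prop:global}
Every sign function $\sigma$ is $\sigma_H$ for a semitoric $H$ which equals a constant minus $\sigma(p)\rho$ near each node $p$ with $\sigma(p)\ne0$. Two semitoric functions with the same sign function are joined by a smooth path of semitoric functions.
\end{prop}

\begin{proof}
Let $\Gamma\subset J(M)$ consist of the critical values of $J$ and the integers in $J(M)$. It is closed and discrete, and every other point of $J(M)$ lies between two consecutive elements $j<j'$ of $\Gamma$. For such a pair and $c\in(j,j')$, there is an equivariant diffeomorphism
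\[ J^{-1}((j,j'))\cong J^{-1}(c)\times(j,j') \]
which takes $J$ to the second projection. An invariant function over $(j,j')$ thus becomes a path of functions on $J^{-1}(c)$. By Lemma \ref{lm:good}, it is good with signs $\sigma$ if and only if this path lies in the set $\bar\G_c$ of restrictions of elements of $\G_c$. By Proposition \ref{prop:level} and Corollary \ref{cor:level}, $\bar\G_c$ is path-connected and simply connected.

For existence, use over a small neighborhood of each $j\in\Gamma$ the function provided by Proposition \ref{prop:level}, and fill in the remaining intervals by paths in $\bar\G_c$.

Let $H,H'$ be semitoric with sign function $\sigma$. For each $j\in\Gamma$, choose a path $(H^j_t)_{0\leq t\leq 1}$ in $\G_j$ from $H$ to $H'$, constant near $t=0$ and $t=1$. It is good with signs $\sigma$ over a neighborhood of $j$. For consecutive $j<j'$, choose $a<b$ in $(j,j')$ with $a$ close to $j$ and $b$ close to $j'$. The functions $H$, $H'$, $H_t^j$ and $H_t^{j'}$ define a smooth map from a neighborhood of the boundary of $[0,1]\times[a,b]$ to $\bar\G_c$. By simple connectivity it extends smoothly to the rectangle. These extensions, together with the $H^j_t$, form the required path.
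\end{proof}

\subsection{Semitoric families at degenerate times}

\begin{lm}\label{lm:trade}
Let $H,H'$ be semitoric functions whose signs differ only at a node $p$, where $\sigma_{H'}(p)=0$. Then they are joined by a semitoric family with one degenerate time, at which $p$ is the only degenerate point.
\end{lm}

\begin{proof}
Replacing the functions by their opposites if necessary, let $\sigma_H(p)=-1$. By Proposition \ref{prop:global} we may assume that $H=\rho$ on a ball $\{\rho\le3r\}$ around $p$, with $r<1$, and it is enough to reach some function with the same signs as $H'$. We only modify $H$ inside this ball.

For $\mu=0,1$ choose a function $f_\mu(\rho)$ equal to $\mu\rho+\rho^2$ on $[0,r]$ and to $\rho$ near $3r$, with $f_\mu'>0$ on $(0,3r]$. Set $f_\mu=(1-\mu)f_0+\mu f_1$ for $0\le\mu\le1$. The segment from $\rho$ to $f_1(\rho)$ consists of semitoric functions, since composing $\rho$ with a function with positive derivative preserves goodness. Let $\chi(\rho)$ equal $1$ on $[0,r]$ and vanish near $3r$, and consider
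\[ H_{\mu,c}=f_\mu(\rho)+c\,\chi(\rho)\Re w. \]
By Lemma \ref{lm:open} there is $c_0\in(0,1)$ such that the shell $\{r\le\rho\le3r\}$ is good for all $\mu\in[0,1]$ and $c\in[0,c_0]$. On $\{\rho\le r\}$, the reduced function at level $J_2=d$ is
\[ 2\mu\sqrt{d^2+|w|^2}+4(d^2+|w|^2)+c\Re w . \]
Its Hessian in $w$ is positive definite, so every point other than $p$ is good. By Lemma \ref{lm:good}, $p$ is elliptic-elliptic if $2\mu>c$, degenerate if $2\mu=c$, and focus-focus if $2\mu<c$. We increase $c$ from $0$ to $c_0$ with $\mu=1$, and then decrease $\mu$ to $0$.
\end{proof}

Here and below, families are concatenated after being made constant near their semitoric endpoints.

\begin{lm}\label{lm:rigid}
In a semitoric family, the sign of an exceptional point which is not a node is the same at all non-degenerate times.
\end{lm}

\begin{proof}
By Lemma \ref{lm:open} the sign can only change at a degenerate time $t_0$. An interior fixed point which is not a node is a limit of non-fixed exceptional points, so it suffices to treat a non-fixed orbit. This orbit belongs to a continuous family of exceptional orbits $O_j\subset J^{-1}(j)$, with $j$ in an open interval $U$, and these all have the same sign.

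Suppose that this sign changes at $t_0$. By Remark \ref{rmk:extrema}, $O_j$ is the global maximum of $H_t$ on $J^{-1}(j)$ for $t$ on one side of $t_0$, and the global minimum on the other side. So $H_{t_0}$ is constant on $J^{-1}(j)$ for every $j\in U$. Then $dJ\wedge dH_{t_0}$ vanishes on an open set, which contradicts integrability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The existence statement and item 1 follow from Proposition \ref{prop:global} and Lemma \ref{lm:open}. The condition in item 2 is necessary by Lemma \ref{lm:rigid}.

Replacing the sign of a node by $0$ turns a sign function into a sign function. In particular, all nodes are focus-focus for some semitoric function. A semitoric system has finitely many focus-focus points \cite{VN}, so there are finitely many nodes.

Suppose that $\sigma_H=\sigma_{H'}$ away from the nodes. At the nodes where they differ, first change the non-zero values of $\sigma_H$ to $0$, and then change $0$ to the non-zero values of $\sigma_{H'}$, one node at a time. Each intermediate function is a sign function, so each step is realized by Lemma \ref{lm:trade}. The number of steps is $\sum_p|\sigma_H(p)-\sigma_{H'}(p)|$.

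Conversely, consider a degenerate time with a single degenerate point. A non-degenerate node is good, so at most one node changes sign. That sign cannot jump between $+1$ and $-1$. Otherwise, as in the proof of Lemma \ref{lm:rigid}, the function would be constant on the level of the node, and all non-fixed points of this level would be degenerate. This gives the lower bound in item 3.
\end{proof}

\subsection{Semitoric transition families}

\begin{proof}[Proof of Theorem \ref{thm:transition}]
Let $\sigma^+,\sigma^0,\sigma^-$ be the functions which agree with $\sigma_H$ away from $p$ and take the values $+1,0,-1$ at $p$. The function $\sigma^0$ is always a sign function. Both of $\sigma^\pm$ are sign functions if and only if $e(p)=0$, and at least one of them is if and only if $e(p)\le1$.

If $e(p)=0$, choose semitoric $H^+,H^0,H^-$ with these three sign functions, one of them being $H$. Join $H^+$ to $H^0$ and $H^0$ to $H^-$ by Lemma \ref{lm:trade}. The result is a semitoric transition family containing $H$. If $e(p)\le1$, do the same with only one of $H^\pm$, going to $H^0$ and back. The result is a half-semitoric transition family containing $H$.

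Conversely, suppose that $H$ lies in a semitoric transition family with transition point $p$. The signs at points other than $p$ do not depend on $t$. This is Lemma \ref{lm:rigid} away from the nodes, and Lemma \ref{lm:open} at the other nodes, which are never degenerate. So both $\sigma^+$ and $\sigma^-$ occur, and $e(p)=0$.

Finally, suppose that $H$ lies in a half-semitoric transition family. If $p$ is elliptic-elliptic for $H$, then $\sigma_H$ is one of $\sigma^\pm$. If $p$ is focus-focus, then $H=H_t$ with $t^-<t<t^+$, and the same argument on $[0,t]$ shows that $\sigma_{H_0}$ is one of $\sigma^\pm$. In both cases $e(p)\le 1$.
\end{proof}

The next result contains the converse of \cite[Lemma 3.7]{LFP1}.

\begin{cor}\label{cor:iso}
Two compact semitoric systems have the same unmarked polygon if and only if, after identifying them by a symplectomorphism preserving $J$, they are joined by a semitoric family without degenerate times. In particular, every compact semitoric system with focus-focus points is such a deformation of a system \eqref{eq:model}.
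\end{cor}

\begin{proof}
The unmarked polygon determines the Karshon graph \cite{HSS}, together with the signs (Section \ref{sec:polygons}). Every isomorphism of Karshon graphs is induced by an equivariant symplectomorphism \cite[Theorem 4.1]{Kar}. So we can identify the two manifolds in such a way that the sign functions agree, and apply Theorem \ref{thm:class}. Conversely, $(M,\om,J)$ and the sign function determine the unmarked polygon by Lemma \ref{lm:determined}. The last claim follows from Theorem \ref{thm:explicit}.
\end{proof}

\section{Explicit semitoric systems for every polygon}\label{sec:explicit}

This section contains the proof of Theorem \ref{thm:explicit}; it does not rely on Sections \ref{sec:level} and \ref{sec:families}. After defining the system and describing its reduced spaces, we check the non-exceptional points in Lemma \ref{lm:free} and the others in Lemmas \ref{lm:ends}, \ref{lm:poles} and \ref{lm:ff}.

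\subsection{The system}\label{sec:construction}

We keep the notation of Section \ref{sec:polygons}. The index $\ga$ runs through $\{-,+,1,\dots,s\}$. Consider real variables $x$ and $y_\ga$ subject to $\sum_\ga y_\ga=0$.

Let $E_\ga$ be the set of affine pieces of $g_\ga$. For $e\in E_\ga$, with slope $m_e/n_e$ in lowest terms and $n_e\ge1$, let
\[ \ell_e=n_ey_\ga-m_ex-c_e \]
be the affine function which vanishes on this piece of the graph $y_\ga=g_\ga(x)$. For instance, $E_k$ gives $y_k$ and $y_k-x+j_k$. For each vertical wall add an index $e$, with $\ell_e=x-x_0$ or $\ell_e=x_1-x$; here $n_e=0$, and $m_e=-1$ or $1$ respectively. Let $E$ be the set of all these indices, and define
\begin{align*}
Z&=\{z\in\C^E\mid\text{there is $(x,y)$ with $|z_e|^2=2\ell_e(x,y)$ for all $e$}\},\\
T_\ga(z)&=\prod_{e\in E_\ga}z_e^{n_e},\\
G&=\{\zeta\in(\Sp^1)^E\mid T_\ga(\zeta)\text{ does not depend on }\ga\},\\
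K&=\Big\{\zeta\in G\ \Big|\ \prod_{e\in E}\zeta_e^{m_e}=1\Big\}.
\end{align*}
The map $(x,y)\mapsto(\ell_e)_{e\in E}$ is injective, so $x$ and the $y_\ga$ are affine functions of the $|z_e|^2$ on $Z$. As in Delzant's construction, $Z$ is a level of the momentum map of $K$, which has dimension $|E|-s-2$, and $x$ generates the action of $G/K\cong\Sp^1$. On $Z$ we have $x\in I$, and the functions $r_\ga=y_\ga-g_\ga(x)$ satisfy
\begin{equation}\label{eq:simplex}
r_\ga\ge0,\qquad\sum_\ga r_\ga=L(x).
\end{equation}
In particular $Z$ is compact.

Write $T=(T_-,T_+)$ and $\lambda_k(T)=\cos\ph_k\,T_--e^{2\pi ik/s}\sin\ph_k\,T_+$. The linear forms $T_-,T_+,\lambda_1,\dots,\lambda_s$ have norm one and are pairwise independent. Let $V\subset\C^E$ be the $G$-invariant variety given by the equations $T_k=\eps_k\lambda_k(T)$. The system is
\[ M=(V\cap Z)/K,\qquad J=x,\qquad H=y_--y_+ . \]

It remains to define $\eps_0$. On the level $x=j$ we have $|T_\ga|^2=P_\ga(r_\ga)$, where
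\[ P_\ga(r)=\prod_{e\in E_\ga}\big(2\ell_e(j,g_\ga(j)+r)\big)^{n_e} \]
is a polynomial with non-negative coefficients, depending on $j$. It vanishes at $0$; let $\nu_\ga\geq 1$ be the order of this zero. Choose $A\ge1$ which bounds $P_\pm$, $P_\pm'$ and $P_\pm''$ for all $j\in I$ and $0\le r\le L(j)$. Choose $\delta\in(0,1]$ such that $L(j)\ge2\delta$ whenever $j\in I$ is within $\delta$ of some $j_k$. Put
\[ D=\max\Big(2,\sum_{e\in E_-}n_e,\sum_{e\in E_+}n_e\Big),\qquad \eps_0=\frac{\delta^{D/2}}{sA}. \]
From now on we assume that $\eps:=\max_k\eps_k\le\eps_0$.

\subsection{The manifold and its reduced spaces}

\begin{lm}\label{lm:smooth}
The quotient $M$ is a closed K\"ahler surface, and $J$ generates an effective $\Sp^1$-action on it. A point of an interior level is exceptional if and only if $T_\ga=0$ there for some $\ga$ with $\nu_\ga\ge2$. If one coordinate $z_e$ vanishes at such a point, its stabilizer is $\Z_{n_e}$. If two coordinates $z_e,z_{e'}$ vanish, it is a fixed point with weights $\pm(n_{e'},-n_e)$.
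\end{lm}

\begin{proof}
The equations of $V$ say that $(T_\ga)_\ga$ lies in a certain plane $\Pi\subset\C^{s+2}$. Let $z\in V\cap Z$.

Suppose that $T\ne0$. At most one $T_\ga$ vanishes, by pairwise independence. The image of the differential of $(T_\ga)_\ga$ contains the axes of the non-vanishing $T_\ga$. These are transverse to $\Pi$, so $V$ is smooth of codimension $s$ at $z$. An element $\zeta\in G$ fixing $z$ has $\zeta_e=1$ whenever $z_e\ne0$, and hence $T_\ga(\zeta)=1$ for all $\ga$. The vanishing coordinates of $z$ are at most one in some $E_\ga$ and possibly that of a wall, or else two consecutive ones in some $E_\ga$. By (D1) and (D2), the corresponding vectors $(n_e,m_e)$ are part of a basis of $\Z^2$. So $\zeta\in K$ forces $\zeta=1$. In an interior level, the stabilizer in $G$ is $\{\zeta_e^{n_e}=1\}$ or $\{\zeta_e^{n_e}\zeta_{e'}^{n_{e'}}=1\}$, which gives the stated stabilizers and weights.

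Suppose that $T=0$. Then all $r_\ga$ vanish, so $x$ is an end of $I$ with $L(x)=0$. Exactly one coordinate vanishes in each $E_\ga$; we denote it by $z_\ga$, and its data by $n_\ga,m_\ga$. Since $n_k=1$, the image of the differential contains the axes of $T_1,\dots,T_s$, and $V$ is again smooth of codimension $s$. If $\zeta\in K$ fixes $z$, then $\zeta_k=\zeta_-^{n_-}=\zeta_+^{n_+}$ for all $k$, and
\[ \zeta_-^{m_-}\zeta_+^{m_++n_+\sum_km_k}=1. \]
The two equations on $(\zeta_-,\zeta_+)$ have determinant $\pm n_-n_+L'(x)=\pm1$. So $\zeta=1$.

Thus $K$ acts freely on $V\cap Z$, and $M$ is the K\"ahler quotient of the smooth locus of $V$. Its complex dimension is $|E|-s-\dim K=2$.
\end{proof}

Fix $j\in I$ with $L(j)>0$. The relation $|T_\ga|^2=P_\ga(r_\ga)$ defines $r_\ga$ as a function of $T_\ga\in\C$, which is smooth except at $T_\ga=0$ when $\nu_\ga\ge2$. With $T_k=\eps_k\lambda_k(T)$, all the $r_\ga$ become functions of $T\in\C^2$. Explicitly,
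\begin{equation}\label{eq:rk}
r_k=\tfrac12\Big(\sqrt{d_k^2+\eps_k^2|\lambda_k(T)|^2}-d_k\Big),\qquad d_k=|j-j_k|.
\end{equation}
Put
\[ \Psi=\sum_{k=1}^s r_k,\qquad N=r_-+r_++\Psi,\qquad\Sigma_j=\{T\in\C^2\mid N(T)=L(j)\}. \]
The function $\Psi$ is convex, and $N$ increases strictly from $0$ to $\infty$ along each ray.

By \eqref{eq:simplex}, $z\mapsto T$ maps the level $x=j$ of $V\cap Z$ onto $\Sigma_j$. The value of $T$ determines all the $|z_e|$, and two points lie in the same $G$-orbit exactly when their values of $T$ differ by a phase. Hence
\[ J^{-1}(j)/\Sp^1\cong\Sigma_j/U(1)\cong\mathbb{CP}^1 . \]
This is a diffeomorphism away from the exceptional orbits. Indeed, a smooth local inverse is obtained by taking all but one of the coordinates in each $E_\ga$ real and positive, and solving for the last one. The levels with $L(j)=0$ are points, so $M$ is connected. The levels at vertical walls are fixed spheres. On $\Sigma_j$ the function $H$ is $r_--r_+$ plus a constant, which we drop.

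\begin{lm}\label{lm:grad}
Let $\eta=s\eps/(2\delta^{D/2})$, so that $\eta A\le\frac12$. On $\Sigma_j$ we have $|T|^2\le2A$, and $|\nabla\Psi|\le\eta|T|$ wherever $\Psi$ is smooth. If $d_k\le\delta$ for some $k$, then $|T|\ge\delta^{D/2}$.
\end{lm}

\begin{proof}
The first bound holds because $|T|^2=P_-(r_-)+P_+(r_+)$. Suppose that $d_k\le\delta$ and $|T|<\delta^{D/2}$. Each factor $2\ell_e$ in $P_\pm(r)$ is at least $2r$, so $r_\pm<\delta/2$. Also $\Psi\le s\eps|T|/2\le\delta/2$. Hence $N<2\delta\le L(j)$, a contradiction.

Finally, \eqref{eq:rk} gives
\[ |\nabla r_k|\le\frac\eps2\min\Big(1,\frac{\eps|T|}{d_k}\Big). \]
This is at most $\eps|T|/(2\delta^{D/2})$, both when $d_k\le\delta$ and when $d_k>\delta$.
\end{proof}

Write $t_\pm=|T_\pm|$ and $r_\pm=R_\pm(t_\pm)$. Differentiating $t^2=P(R(t))$, we get
\begin{equation}\label{eq:R}
R'=\frac{2t}{P'}\ge\frac{2t}{A},\qquad R''=\frac{2-P''R'^2}{P'},\qquad\frac{|R''|}{R'^3}=\frac{|P'^2-2PP''|}{4t^3}\le\frac{A^2}{2t^3}.
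\end{equation}

\subsection{Non-exceptional points}

\begin{lm}\label{lm:free}
If $L(j)>0$, every non-exceptional point of $J^{-1}(j)$ is good.
\end{lm}

\begin{proof}
By Lemma \ref{lm:good}, we must show that a critical point $T$ of $H_{|\Sigma_j}$, at which all the $r_\ga$ are smooth, gives a non-degenerate extremum on $\Sigma_j/U(1)$. Neither $dN$ nor $dH$ vanishes at $T$. So $T$ is a critical point on $\C^2$ of
\[ \Lambda=N+\theta H=(1+\theta)r_-+(1-\theta)r_++\Psi \]
for some $\theta\ne0$. Exchanging the roles of $-$ and $+$ if necessary, assume that $\theta>0$. By Lemma \ref{lm:grad},
\begin{equation}\label{eq:crit}
R_-'\le\eta|T|,\qquad|1-\theta|\,R_+'\le\eta|T|.
\end{equation}
The first inequality and \eqref{eq:R} give $t_-\le|T|/4$, so $|T|\le2t_+$. They also give $P_-''R_-'^2\le2A^2\eta^2\le\frac12$. Hence the eigenvalues $R_-''$ and $2/P_-'$ of the Hessian of $r_-$ are both at least $1/A$.

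A non-zero tangent vector to $\Sigma_j/U(1)$ is represented by $v=(v_-,v_+)$, with $v_+$ a real multiple of $T_+$ and $dN(v)=0$. Then $dH(v)=0$, so $R_+'|v_+|\le R_-'|v_-|$, and in particular $v_-\neq0$. Using the convexity of $\Psi$, then \eqref{eq:crit} and \eqref{eq:R}, we obtain
\begin{align*}
d^2\Lambda(v,v)&\ge\frac{|v_-|^2}{A}-|1-\theta|\,|R_+''|\,|v_+|^2\\
&\ge\Big(\frac1A-(\eta|T|)^3\frac{|R_+''|}{R_+'^3}\Big)|v_-|^2
\ge\Big(\frac1A-4\eta^3A^2\Big)|v_-|^2\ge\frac{|v_-|^2}{2A}.
\end{align*}
Since $\Lambda=L(j)+\theta H$ on $\Sigma_j$, the critical point is a non-degenerate minimum.
\end{proof}

\subsection{Isolated fixed points and exceptional orbits}

\begin{lm}\label{lm:ends}
If $L(j)=0$, the point $J^{-1}(j)$ is good.
\end{lm}

\begin{proof}
We use the notation from the proof of Lemma \ref{lm:smooth}. The tangent space to the complexified $K$-orbit is spanned by the non-vanishing coordinates, by a dimension count. So the tangent space to $M$ is the subspace of the $(z_\ga)_\ga$-space cut out by the linearized equations, and $z_-,z_+$ are linear coordinates on it. Near the point, $r_\pm=|z_\pm|^2/(2n_\pm)$, and $H$ is $r_--r_+$ plus an affine function of $J$. The quadratic part of $r_--r_+$ is indefinite, while $J_2$ is definite. So $H_2\notin\R J_2$, and Lemma \ref{lm:good} applies.
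\end{proof}

Now let $O$ be an exceptional orbit, given by $T_\ga=0$ with $\nu_\ga\ge2$, and represented by $T^0\in\Sigma_j$. Up to a phase, a nearby point of $\Sigma_j$ is $T=(1+\kappa)T^0+T'$, with $\kappa$ real and $T'$ orthogonal to $\C T^0$. Since $\nu_\ga\geq 2$, we have $|T'|=O(|T_\ga|)=O(r_\ga)$. The function $N-r_\ga$ is smooth near $T^0$ with positive radial derivative, so the equation of $\Sigma_j$ gives $\kappa=O(r_\ga)$. Thus
\begin{equation}\label{eq:near}
|T-T^0|=O(r_\ga).
\end{equation}
The coordinates which vanish on $O$ satisfy $|z_e|^2=2n_er_\ga$, while modulo $G$ the others move by $O(r_\ga)$. So $r_\ga$ is comparable to $\operatorname{dist}(\cdot,O)^2$ on the level, and we may use it in Corollary \ref{cor:level}.

\begin{lm}\label{lm:poles}
An exceptional orbit with $T_\pm=0$ is good, with sign $\pm1$.
\end{lm}

\begin{proof}
By symmetry let $T^0=(0,t_+)$, so that $t_+\le\sqrt A$. Choose $\theta$ such that the radial derivative of the smooth function $(1-\theta)r_++\Psi$ vanishes at $T^0$. By Lemma \ref{lm:grad} and \eqref{eq:R}, $|1-\theta|\le\eta A/2\le\frac14$. The differential of this function at $T^0$ is $\Re(c\,dT_-)$, with $|c|\le\eta\sqrt A$. Since $\nu_-\ge2$, we have $|T_-|\le\sqrt{A/2}\;r_-$, and hence $|cT_-|\le r_-/2$. Expanding $N+\theta H$ and using \eqref{eq:near}, we get on $\Sigma_j$
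\[ \theta\,(H-H(T^0))=(1+\theta)r_-+\Re(cT_-)+O(r_-^2)\ge r_-+O(r_-^2). \]
We conclude by Corollary \ref{cor:level}.
\end{proof}

The remaining exceptional orbits are the nodes $p_k=\{x=j_k,\ T_k=0\}$. Let $T^0\in\Sigma_{j_k}$ represent $p_k$, and let $N_0=N-r_k$, which is smooth near $T^0$. Denoting the radial derivative at $T^0$ by $\partial$, put
\[ \theta_0=-\frac{\partial H}{\partial N_0},\qquad\xi=\nabla(H+\theta_0N_0)(T^0). \]
All the $\partial r_\ga$ are non-negative, so $|\theta_0|\le1$.

\begin{lm}\label{lm:ff}
The node $p_k$ is focus-focus if $|\xi|>|\theta_0|\eps_k/2$. It is elliptic-elliptic, with sign opposite to that of $\theta_0$, if $|\xi|<|\theta_0|\eps_k/2$. It is degenerate otherwise. If $\eps\le\eps_0\sin2\ph_k$, then it is focus-focus.
\end{lm}

\begin{proof}
The differential of $H+\theta_0N_0$ at $T^0$ vanishes on $\C T^0=\ker\lambda_k$, by the choice of $\theta_0$ and by $U(1)$-invariance. So it equals $\Re(c\lambda_k)$ with $|c|=|\xi|$. On $\Sigma_{j_k}$ we have $N_0=L(j_k)-r_k$ and $r_k=\eps_k|\lambda_k|/2$. By \eqref{eq:near},
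\[ H-H(T^0)=\Re(c\lambda_k)+\frac{\theta_0\eps_k}{2}|\lambda_k|+O(|\lambda_k|^2). \]
Corollary \ref{cor:level} gives the three cases.

Next, $\xi=(\theta_0+1)\nabla r_-+(\theta_0-1)\nabla r_++\theta_0\sum_{l\ne k}\nabla r_l$. The first two terms are orthogonal, and one of $|\theta_0\pm1|$ is at least $1$. Hence
\[ |\xi|\ge\min(R_-',R_+')-(s-1)\eps/2. \]
At $T^0$ we have $t_-=|T^0|\sin\ph_k$ and $t_+=|T^0|\cos\ph_k$. By Lemma \ref{lm:grad} and \eqref{eq:R},
\[ \min(R_-',R_+')\ge\delta^{D/2}\sin(2\ph_k)/A=s\eps_0\sin2\ph_k. \]
If $\eps\le\eps_0\sin2\ph_k$, this is at least $s\eps$, and so $|\xi|>\eps/2$.
\end{proof}

\subsection{The marked polygon}

\begin{proof}[Proof of items 1 and 2 of Theorem \ref{thm:explicit}]
By Lemmas \ref{lm:free}--\ref{lm:ff}, the system is semitoric and its focus-focus points are $p_1,\dots,p_s$. On a level of $J$, the form $\sum_ed(|z_e|^2/2)\wedge d\arg z_e$ descends to
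\begin{equation}\label{eq:area}
\sum_\ga dr_\ga\wedge d\arg T_\ga=d\Big(\sum_{\ga\ne+}r_\ga\,d\arg(T_\ga/T_+)\Big)
\end{equation}
on $\mathbb{CP}^1$ minus the $s+2$ points $T_\ga=0$. We apply Stokes' formula. Only the point $T_+=0$ contributes, since $r_\ga\to0$ at $T_\ga=0$, and the total area is $2\pi L(j)$.

By Lemmas \ref{lm:poles} and \ref{lm:ff}, the minimum of $H$ on an interior level is the orbit $T_-=0$ if $\nu_-\ge2$, and is a free orbit otherwise. So by Lemma \ref{lm:smooth}, the bottom boundary of the polygon of the system has the break points and denominators of $g_-$. Lemma \ref{lm:determined} now gives item 1.

Let $\hat h_k$ be the height of $p_k$, viewed as a function of the parameters. On $\mathbb{CP}^1$, the function $H$ depends continuously on the parameters, for the uniform norm. The form \eqref{eq:area} depends continuously on them, locally uniformly away from the $s+2$ points. Both statements remain true as $\eps\to0$. In this limit $\Psi=0$, the function is $2r_--L$, and the form is $dr_-\wedge d\arg(T_-/T_+)$. All these area forms have the same total mass, so they vary continuously in $L^1$. The level sets of $H$ have measure zero, so $\hat h_k$ is continuous.

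It follows that, as $\eps\to0$, $\hat h_k$ converges to $h_k^0(\ph_k)$, uniformly for angles in a compact subset of $(0,\pi/2)^s$. Here $h=h_k^0(\ph_k)$ is the solution of
\begin{equation}\label{eq:angle}
\tan^2\ph_k=\frac{P_-(h)}{P_+(L(j_k)-h)},
\end{equation}
with $P_\pm$ taken at level $j_k$. The map $h_k^0$ is an increasing homeomorphism from $(0,\pi/2)$ to $(0,L(j_k))$. Choose $a_k<b_k$ with $h_k^0(a_k)<h_k<h_k^0(b_k)$. For small $\eps$, item 1 applies on the box $\prod_k[a_k,b_k]$. Moreover, $\hat h_k-h_k$ is negative on the face $\ph_k=a_k$ and positive on the face $\ph_k=b_k$. By the Poincar\'e-Miranda theorem, all the $\hat h_k-h_k$ vanish at some point of the box.
\end{proof}

The box can be taken arbitrarily small. So as $\eps\to 0$ the angles tend to those given by \eqref{eq:angle} with $h=h_k$.

\subsection{The transition family}

\begin{proof}[Proof of item 3 of Theorem \ref{thm:explicit}]
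The hypothesis means that $\nu_-=\nu_+=1$ at level $j_k$. Fix the angles $\ph_l$, $l\ne k$, as in item 2. They lie in a compact set independent of $\eps$, and the estimates below are uniform on it. Write $\ph=\ph_k$. For small $\eps$ and every $\ph\in(0,\pi/2)$, all points other than $p_k$ are good, by Lemmas \ref{lm:free}--\ref{lm:ff}. The point $p_k$ is focus-focus if $\eps/\eps_0\le\ph\le\pi/2-\eps/\eps_0$.

Consider small $\ph$. Near the line $T_-=0$ the functions $r_\pm$ are smooth, and by \eqref{eq:rk}, $N_0-r_--r_+$ is $\eps^2$ times a smooth function of $(T,\eps)$. By the implicit function theorem,
\[ T^0=t\,(e^{2\pi ik/s}\sin\ph,\ \cos\ph), \]
where $t>0$ is smooth in $(\ph,\eps)$ near $(0,0)$. So $\theta_0$ and $\xi$ are smooth there too, and $\xi(\ph,\eps)-\xi(\ph,0)$ is $\eps^2$ times a smooth function. At $(0,0)$ we have $\theta_0=1$ and $\xi=0$. The derivative $\xi_1=\frac{\partial\xi}{\partial\ph}(0,0)$ is non-zero, because its first component has modulus $4t/P_-'(0)$.

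Substitute $\ph=\eps u$. Then
\[ \eps^{-2}\big(|\xi|^2-\theta_0^2\eps^2/4\big) \]
is a smooth function of $(u,\eps)$, equal to $|\xi_1|^2u^2-\frac14$ at $\eps=0$. Let $U=\max(1/\eps_0,1/|\xi_1|)$. For small $\eps$, this function has exactly one zero in $[0,U]$, is negative before it, and is positive after it. By Lemma \ref{lm:ff}, there is $\ph^->0$ such that $p_k$ is an elliptic-elliptic minimum for $\ph<\ph^-$, degenerate at $\ph^-$, and focus-focus for $\ph^-<\ph\le\pi/4$. Symmetrically, there is $\ph^+<\pi/2$ such that $p_k$ is focus-focus on $[\pi/4,\ph^+)$, degenerate at $\ph^+$, and an elliptic-elliptic maximum for $\ph>\ph^+$.

Let $\ph$ range over a compact interval in $(0,\pi/2)$ containing $\ph^\pm$ in its interior. By the proof of Lemma \ref{lm:smooth}, the surfaces $M_\ph$ form a smooth fiber bundle over this interval. The standard form on $\C^E$ induces a closed two-form on the total space, which is symplectic on the fibers and for which $J$ generates the circle action. Parallel transport along the orthogonal of the fibers is symplectic. It preserves $J$, because the generator of the action is tangent to the fibers. It therefore carries $p_k$ to $p_k$. Pulling $H$ back to one fiber and rescaling the parameter to $[0,1]$ gives the required family.
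\end{proof}

\section{Explicit transition families on Hirzebruch surfaces}\label{sec:hirz}

The polygon of \cite[Theorem 1.8]{LFP1} has vertices $(0,0)$, $(\beta,\beta)$, $(\alpha+\beta,\beta)$, $(\alpha+n\beta,0)$, and one marked point over $x=\beta$, with an upward cut. For $n\ge1$, our construction gives the quotient by a two-torus of the subset of $\C^5$ defined by
\begin{gather*}
|z_1|^2+|z_2|^2+|v|^2=2\beta,\qquad|z_3|^2+|u|^2-|v|^2-(n-1)|z_2|^2=2\alpha,\\
uv=\eps\big(\cos\ph\;z_1-\sin\ph\;z_2z_3^{\,n-1}\big).
\end{gather*}
The torus is generated by the left-hand sides of the first two equations, and
\[ J=\beta+\tfrac12(|u|^2-|v|^2),\qquad H=J+\tfrac12(|z_1|^2-|z_2|^2). \]
Over $x=\beta$ the functions $g_\pm$ are affine with integer slopes. By Theorem \ref{thm:explicit}, for small $\eps$ this is a semitoric transition family with parameter $\ph$, and any prescribed height is attained once $\eps$ is small enough. At the end of the family where the transition point is a maximum, the system is of toric type with the above quadrilateral as its polygon. So the manifold is the Hirzebruch surface $W_n(\alpha,\beta)$.

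\begin{rmk}
For $n=0$, Theorem \ref{thm:explicit} gives a transition family whenever $\alpha\ne\beta$. If $n=0$ and $\alpha=\beta$, the level of the marked point contains an elliptic-elliptic point, so by Theorem \ref{thm:transition} there is no such family. This case should be excluded from \cite[Theorem 1.8]{LFP1}; the formula of \cite[Lemma 5.1]{LFP1} gives $t^+=1$ for it.
\end{rmk}

\end{document}
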